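\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[lmargin=2.5cm,rmargin=2.5cm,tmargin=3.5cm,bmargin=2.5cm]{geometry}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\D}{\mathbb D}
\newcommand{\Fb}{\mathbf F}
\newcommand{\ab}{\mathbf a}
\newcommand{\jb}{\mathbf j}
\newcommand{\ep}{\varepsilon}
\newcommand{\Oc}{\mathcal O}
\newcommand{\Sc}{\mathcal S}
\newcommand{\Nc}{\mathcal N}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\title[Counterexamples without holes]{Counterexamples to strong diamagnetism\\ without holes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\thanks{Mathematics Subject Classification (2020): 35P15, 35Q56, 35B27, 81Q10}

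\begin{document}

\begin{abstract}
For every bounded, smooth, non-constant magnetic field in the plane, we construct a smooth simply connected domain on which the lowest magnetic Neumann eigenvalue is not a monotone function of the field intensity. Such samples can be made to switch between the superconducting and normal states any number of times, for any value of the Ginzburg--Landau parameter. Monotonicity also fails for a uniform field on any surface with a point of positive curvature. For a uniform field in the plane, with holes allowed, we determine all the possible eigenvalue curves, up to normalization and locally uniform limits. The case of a uniform field on a simply connected planar domain remains open. Our results show that it is a borderline case.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{The Ginzburg--Landau model}~

Let $b\in C^\infty(\R^2;\R)$ be the profile of an applied magnetic field, and let $\Fb$ be a smooth vector field on $\R^2$ with $\curl\Fb=b$. The sample is a bounded smooth domain $\Omega$, and $G$ is a disc containing $\overline\Omega$. When the applied field is $Bb$, with intensity $B\geq0$, the Ginzburg--Landau (GL) functional is
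\begin{equation}\label{eq:GL}
\mathcal E_B(\psi,\ab)=\int_\Omega\Big(|(\nabla-iB\Fb-i\ab)\psi|^2-E|\psi|^2+\frac E2|\psi|^4\Big)dx+\frac{\kappa^2}{E}\int_G|\curl\ab|^2\,dx\,.
\end{equation}
Here $\psi\in H^1(\Omega;\C)$, and the induced potential $\ab\in H^1(G;\R^2)$ is divergence free and tangent to $\partial G$. The constant $\kappa>0$ is the GL parameter, and $E>0$ measures the distance to the critical temperature. A dilation reduces to the case $E=\kappa^2$, which is the normalization of \cite{HK}.

We call the sample \emph{superconducting} at $B$ if every minimizer of $\mathcal E_B$ has $\psi\not\equiv0$. We call it \emph{normal} at $B$ if every critical point has $\psi\equiv0$.

\subsection{The magnetic Laplacian and strong diamagnetism}~

The stability of the normal state depends on the position of $E$ relative to the lowest magnetic Neumann eigenvalue
\begin{equation}\label{eq:lambda}
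\lambda(\Omega,B)=\inf_{u\in H^1(\Omega)\setminus\{0\}}\frac{Q_B(u;\Omega)}{\int_\Omega|u|^2\,dx}\,,\qquad Q_B(u;\Omega)=\int_\Omega|(\nabla-iB\Fb)u|^2\,dx\,.
\end{equation}
\emph{Strong diamagnetism} is the property that $B\mapsto\lambda(\Omega,B)$ is increasing. Its failure allows superconductivity to disappear and then return as the field grows, as in the experiment of Little and Parks \cite{LP}.

For the uniform field $b=1$, Fournais and Helffer \cite{FH} proved that $\lambda(\Omega,\cdot)$ is increasing for large $B$ on smooth simply connected domains. L\'ena and Sundqvist \cite{LS} proved that it is increasing on the whole half-line when $\Omega$ is a disc, and asked whether the same holds for every smooth simply connected domain.

The counterexamples in the literature use a hole, or something designed to act as one. Erd\H os \cite{Er} used specially chosen fields or electric potentials. Fournais and Persson Sundqvist \cite{FP} treated narrow annuli, and the disc with a particular radial field that is small at the boundary. Kachmar and Sundqvist \cite{KS} used a strong Robin condition. Helffer and Kachmar \cite{HK} treated thin rings of arbitrary shape in a uniform field, for every $\kappa$.

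\subsection{Main results}~

Our main result is that no hole is needed, whatever the profile, unless the field is exactly uniform.

\begin{thm}\label{thm:main}
Let $b\in C^\infty(\R^2;\R)$ be bounded and not constant. Then there is a bounded, smooth, simply connected domain $\Omega$ such that $B\mapsto\lambda(\Omega,B)$ is not monotone on $(0,+\infty)$.
\end{thm}

The obstruction is local, and it produces arbitrary patterns of oscillation.

\begin{thm}\label{thm:local}
Let $b\in C^\infty(\R^2;\R)$ and suppose that, at some point $x_0$,
\begin{equation}\label{eq:curv}
b(x_0)\neq0\quad\text{and}\quad \Delta\log|b|\,(x_0)<0\,.
\end{equation}
Then there exist $\ell,E_0>0$ with the following property. Let $E\in(0,E_0]$, let $\eta>0$, and let $\Sc,\Nc\subset[0,\ell]$ be disjoint non-empty compact sets. For every sufficiently large $B_0$, there is a smooth simply connected domain $\Omega\subset D(x_0,\eta)$ such that
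\begin{equation}\label{eq:pattern}
\lambda(\Omega,B_0+s)<E\quad(s\in\Sc)\,,\qquad \lambda(\Omega,B_0+s)>E\quad(s\in\Nc)\,.
\end{equation}
\end{thm}

For the uniform field we allow holes. In that setting we can say exactly how far strong diamagnetism fails: the only constraint is an arithmetic one.

\begin{thm}\label{thm:uniform}
Let $b=1$ and let $f:[0,+\infty)\to[0,+\infty)$ be continuous. The following are equivalent.
\begin{itemize}
\item[(A)] There are bounded, smooth, connected domains $\Omega_j$ and constants $c_j>0$ such that $c_j\,\lambda(\Omega_j,\cdot)\to f$ locally uniformly on $[0,+\infty)$.
\item[(B)] $f(0)=0$, and $f(kB)\leq k^2f(B)$ for all $B\geq0$ and all integers $k\geq1$.
\end{itemize}
\end{thm}

\subsection{Re-entrant superconductivity}~

These oscillations are present in the full nonlinear model.

\begin{thm}\label{thm:GL}
Let $\kappa>0$.
\begin{itemize}
\item[(A)] In Theorem~\ref{thm:local}, take $G=D(x_0,1)$, and take $\eta$ small enough in terms of $\kappa$ and $E$. Then the simply connected sample $\Omega$ is superconducting for $B\in B_0+\Sc$ and normal for $B\in B_0+\Nc$.
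\item[(B)] Let $b=1$ and let $\Sc,\Nc\subset(0,+\infty)$ be disjoint non-empty compact sets. Then there exist $E$, $G$ and a smooth connected sample that is superconducting for $B\in\Sc$ and normal for $B\in\Nc$.
\end{itemize}
\end{thm}

\subsection{Remarks}\label{ss:remarks}

\begin{enumerate}
\item {\bf The uniform field without holes.}\\
We do not answer the question of L\'ena and Sundqvist, which is the case $b=1$ left out of Theorem~\ref{thm:main}. The theorem shows that, among bounded smooth profiles, the constants are the only ones for which the answer can be positive. A positive answer would be destroyed by replacing $b=1$ with $1+\tau\phi$, for any non-zero $\phi\in C_c^\infty(\R^2)$ and any $\tau\neq0$.

\item {\bf Curved films.}\\
We prove Theorem~\ref{thm:local} with an arbitrary smooth weight $m>0$ in the denominator of \eqref{eq:lambda}. It therefore applies, in isothermal coordinates, to a surface with metric $g=m|dx|^2$, Gauss curvature $K_g$ and magnetic field $b_g=b/m$. Condition \eqref{eq:curv} becomes $\Delta_g\log|b_g|<2K_g$, which says that the metric $|b_g|g$ is positively curved. In particular, strong diamagnetism fails for the \emph{uniform} field on arbitrarily small simply connected subdomains of the round sphere.

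\item {\bf The mechanism.}\\
We attach many long thin teeth to a tiny disc. The teeth carry almost all the mass and no circulating current, so the disc sees a Steklov boundary condition. The magnetic Steklov branches of the disc in a uniform field were analyzed by Helffer and Nicoleau \cite{HN}. Their lower envelope is increasing, but only just: each new branch takes over exactly at its own minimum. We show that under \eqref{eq:curv} the takeover happens strictly before the minimum. The teeth also add a term of the opposite sign. In two dimensions this term can be made smaller by a logarithmic factor, which is why any amount of curvature is enough.

\item {\bf Scope and tools.}\\
The domains in Theorem~\ref{thm:local} are far from convex. The oscillations are small and occupy a bounded range of $B$, whereas those of the disc example in \cite{FP} persist for arbitrarily large $B$. The limits of combs and of thin handles that we use are classical \cite{BC,Ar}, and we prove the versions we need. The use of weakly coupled cells to prescribe spectral data goes back to Colin de Verdi\`ere \cite{CdV}. The ring asymptotics \eqref{eq:ring} is a circular case of those in \cite{HK}. Lemma~\ref{lem:GL} follows the method of \cite{FHb,HK}.
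\end{enumerate}

\subsection*{Notation}
$D(x,r)$ is the open disc of center $x$ and radius $r$, and $\D=D(0,1)$. We identify $\R^2$ with $\C$ and write $\|\cdot\|_p$ for $L^p$ norms. Sesquilinear forms are linear in the first argument, and $\mathfrak q(u)=\mathfrak q(u,u)$.

\section{Corners and handles}\label{sec:approx}

In Sections~\ref{sec:approx} and \ref{sec:proof}, the denominator in \eqref{eq:lambda} is $\int_\Omega m|u|^2dx$, with $m$ smooth and positive. The triangle inequality gives
\begin{equation}\label{eq:lip}
\big|\sqrt{\lambda(\Omega,B)}-\sqrt{\lambda(\Omega,B')}\big|\leq|B-B'|\,\sup_\Omega\big(m^{-1/2}|\Fb|\big)\,.
\end{equation}
Hence, for domains contained in a fixed disc, pointwise convergence in $B$ implies locally uniform convergence.

\begin{lem}\label{lem:corners}
Let $\Omega$ be a bounded, piecewise smooth Lipschitz domain with finitely many corners. Rounding the corners at scale $t$ gives smooth domains $\Omega^t$, homeomorphic to $\Omega$, such that $\lambda(\Omega^t,\cdot)\to\lambda(\Omega,\cdot)$ locally uniformly as $t\to0$.
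\end{lem}

\begin{proof}
The $\Omega^t$ can be chosen to satisfy a uniform cone condition, so they have uniformly bounded $H^1$ extension operators \cite{Ch}. Extending a ground state of $\Omega$ gives $\limsup\lambda(\Omega^t,B)\leq\lambda(\Omega,B)$. Conversely, the extensions of normalized ground states of $\Omega^t$ have subsequences converging weakly in $H^1$ and strongly in $L^2_{\rm loc}$. The limit is normalized on $\Omega$. Lower semicontinuity of $Q_B$ on compact subsets of $\Omega$ gives the reverse inequality.
\end{proof}

\begin{lem}\label{lem:handles}
Let $\Omega_1,\dots,\Omega_J$ be smooth domains whose closures lie in a disc $U$ and have disjoint projections on the first axis, numbered from left to right. Let $S_j$ be a segment from a rightmost point of $\overline{\Omega_j}$ to a leftmost point of $\overline{\Omega_{j+1}}$. Suppose that $M>0$ satisfies $M|S_j|^2\sup_Um<1$ for all $j$.

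Then, for every $\tau>0$ and every compact set $I\subset\R$, there is a smooth connected domain $\Omega\subset U$ with $|\Omega|\leq\tau+\sum_j|\Omega_j|$ and
\[
\big|\min\{M,\lambda(\Omega,B)\}-\min\{M,\lambda(\Omega_1,B),\dots,\lambda(\Omega_J,B)\}\big|\leq\tau\qquad(B\in I)\,.
\]
If all the $\Omega_j$ are simply connected, so is $\Omega$.
\end{lem}

\begin{proof}
The segments are disjoint and meet the boundaries transversally. Thicken each $S_j$ to a handle, made of the parallel segments at distance less than $t$ that join $\partial\Omega_j$ to $\partial\Omega_{j+1}$. Let $T$ be the union of the handles, $\Gamma$ the union of their left ends, and $\Omega(t)$ the resulting Lipschitz domain. It is connected, and it is simply connected if the $\Omega_j$ are.

A ground state of $\Omega_j$ extends to a smooth function on $\R^2$ that vanishes on the other $\Omega_i$. Since $|T|\to0$, we get $\limsup_{t\to0}\lambda(\Omega(t),B)\leq\min_j\lambda(\Omega_j,B)$.

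For the lower bound, apply $\int_0^l v^2\leq2l\,v(0)^2+l^2\int_0^l|v'|^2$ to $v=|u|$ on each segment of $T$. For small $t$, the diamagnetic inequality gives
\[
M\int_Tm|u|^2\,dx\leq Q_B(u;T)+C\int_\Gamma|u|^2\,.
\]
By H\"older's inequality and the trace embedding $H^1(\Omega_j)\subset L^4(\partial\Omega_j)$, the last integral is at most $Ct^{1/2}\sum_j\big(Q_B(u;\Omega_j)+\int_{\Omega_j}m|u|^2\big)$. Thus
\[
\liminf_{t\to0}\lambda(\Omega(t),B)\geq\min\{M,\lambda(\Omega_1,B),\dots,\lambda(\Omega_J,B)\}\,.
\]
We conclude with \eqref{eq:lip} and Lemma~\ref{lem:corners}.
\end{proof}

\section{Spectral analysis of the Steklov problem in the disc}\label{sec:steklov}

\subsection{Fourier modes}~

For $h>0$, $|\ep|<1$ and $|\mu|<1$, put
\[
\Phi(r)=h\Big(\frac{r^2}2-\frac{\ep r^4}4\Big)\,,\qquad \mathfrak s_h(u)=\int_\D\Big(\Big|\Big(\nabla-i\frac{\Phi(r)}r\,\mathbf e_\theta\Big)u\Big|^2-\mu|u|^2\Big)dx\,.
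\]
The magnetic field is $h(1-\ep r^2)$. The form $\mathfrak s_h$ is coercive on $H^1_0(\D)$, so for $n\in\Z$ the problem
\begin{equation}\label{eq:sigma}
\sigma_n=\sigma_n(h,\ep,\mu)=\min_{f(1)=1}\int_0^1\Big(|f'|^2+\frac{(\Phi-n)^2}{r^2}|f|^2-\mu|f|^2\Big)r\,dr
\end{equation}
has a unique minimizer $f_n$. The function $e_n=f_n(r)e^{in\theta}\in H^1(\D)$ and the number $\sigma_n$ depend analytically on the parameters, and
\begin{equation}\label{eq:weak}
\mathfrak s_h(e_n,v)=\sigma_n\int_0^{2\pi}e^{in\theta}\,\overline{v(e^{i\theta})}\,d\theta\qquad(v\in H^1(\D))\,.
\end{equation}

\begin{prop}\label{prop:steklov}
There exist constants $h_*,\sigma_*,\alpha,c_*,\ep_*>0$, and an analytic function $h_0(\ep,\mu)$ defined near $(0,0)$ with $h_0(0,0)=h_*$, such that the following hold.
\begin{itemize}
\item[(A)] At $(h,\ep,\mu)=(h_*,0,0)$ we have $\sigma_0=\sigma_1=\sigma_*<\inf_{n\neq0,1}\sigma_n$.
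\item[(B)] As $(h,\ep,\mu)\to(h_*,0,0)$, with $h_0=h_0(\ep,\mu)$,
\[
\sigma_1(h,\ep,\mu)-\sigma_1(h_0,\ep,\mu)=(\alpha+o(1))(h-h_0)^2\,.
\]
\item[(C)] If $0<\ep\leq\ep_*$, $|\mu|\leq c_*\ep$ and $|h-h_0|\leq c_*\ep$, then $\sigma_0-\sigma_1\geq c_*\ep$.
\end{itemize}
\end{prop}

Thus, for $\ep>0$, the branch $\sigma_1$ is the lowest one on \emph{both} sides of its minimum.

\subsection{Two identities}~

In this subsection $\mu=0$ and $n\geq0$, and a dot denotes $r\frac d{dr}$. The function $r^{-n}f_n$ is positive and analytic in $r^2$ on $[0,1]$. Set
\[
p=\dot\Phi=hr^2(1-\ep r^2)\,,\quad L_n=\dot f_n/f_n\,,\quad X_n=L_n+\Phi-n\,,\quad Y_n=L_n-\Phi+n\,.
\]
Then $\sigma_n=L_n(1)$ and $X_n=\Oc(r^2)$ at the origin, while $Y_n(0)=2n$. The equation of $f_n$ reads $\dot L_n=(\Phi-n)^2-L_n^2$, that is,
\begin{equation}\label{eq:riccati}
\dot X_n=p-X_nY_n\,,\qquad \dot Y_n=-p-X_nY_n\,.
\end{equation}
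The first equation and $p>0$ show that $X_n>0$ on $(0,1]$.

\begin{lem}\label{lem:identities}
For $n\geq1$, the function $Z_n=L_{n-1}-L_n+X_{n-1}Y_n/p$ satisfies
\begin{equation}\label{eq:Z}
r\,f_{n-1}(r)f_n(r)Z_n(r)=\frac{2\ep}h\int_0^r\frac{f_{n-1}f_nX_{n-1}Y_n}{(1-\ep t^2)^2}\,dt\,.
\end{equation}
Moreover,
\begin{equation}\label{eq:dh}
h\,\partial_h\sigma_1=-\frac{2-\ep}{4(1-\ep)}\,X_1(1)Y_1(1)+\frac\ep2\int_0^1\frac{f_1^2X_1Y_1}{(1-\ep r^2)^2}\,r\,dr\,.
\end{equation}
\end{lem}

\begin{proof}
Write $\xi=\Phi-n$, $D=L_{n-1}-L_n$ and $\Sigma=L_{n-1}+L_n$. Then $\dot D=2\xi+1-\Sigma D$. We have $Y_n-X_{n-1}=-D-2\xi-1$ and $Y_{n-1}+X_n=\Sigma-1$, so \eqref{eq:riccati} gives
\[
r\frac d{dr}\Big(\frac{X_{n-1}Y_n}p\Big)=-D-2\xi-1-\Big(\Sigma-1+\frac{\dot p}p\Big)\frac{X_{n-1}Y_n}p\,.
\]
Adding the two equations,
\[
\dot Z_n+(\Sigma+1)Z_n=\Big(2-\frac{\dot p}p\Big)\frac{X_{n-1}Y_n}p=\frac{2\ep X_{n-1}Y_n}{h(1-\ep r^2)^2}\,.
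\]
An integrating factor is $rf_{n-1}f_n$, and $Z_n$ is bounded near $0$. This proves \eqref{eq:Z}.

Differentiating \eqref{eq:sigma} gives $h\partial_h\sigma_1=2\int_0^1\Phi(\Phi-1)f_1^2\,dr/r$. By \eqref{eq:riccati},
\[
r\frac d{dr}\big(f_1^2X_1Y_1\big)=-2p(\Phi-1)f_1^2\,.
\]
Since $\Phi/p=\frac14+\frac1{4(1-\ep r^2)}$, an integration by parts yields \eqref{eq:dh}.
\end{proof}

For $\ep=0$, \eqref{eq:Z} says that $Z_n=0$. This is a Riccati form of the intertwining relation between consecutive angular momenta, see \cite{LS}.

\subsection{Proof of Proposition~\ref{prop:steklov}}~

\smallskip
\noindent{\bf Step 1:} The uniform field.

Let $\ep=\mu=0$, so that $Y_1(1)=\sigma_1-h/2+1$. For $h=2$ this equals $\sigma_1>0$. For $h=4$, the test function $f(r)=r$ gives $\sigma_1\leq2/3$, hence $Y_1(1)<0$. We fix $h_*\in(2,4)$ with $Y_1(1)=0$, and put $\sigma_*=h_*/2-1>0$.

Take $h=h_*$. Since $Z_n=0$, we have $h_*(\sigma_n-\sigma_{n-1})=X_{n-1}(1)Y_n(1)$ for $n\geq1$. For $n=1$ this gives $\sigma_0=\sigma_1=\sigma_*$. For $n\geq2$ we have $Y_n(1)=\sigma_n+n-h_*/2>0$, so $\sigma_n>\sigma_{n-1}$. For $n\leq-1$, comparing the potentials in \eqref{eq:sigma} gives $\sigma_n\geq\sigma_{-1}>\sigma_0$. This proves (A).

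By \eqref{eq:dh}, $2h\,\partial_h\sigma_1=-X_1(1)Y_1(1)$ when $\ep=0$. Consequently, at $h_*$,
\[
\partial_h\sigma_1=0\,,\qquad\partial_h^2\sigma_1=\frac{X_1(1)}{4h_*}=:2\alpha>0\,.
\]
We define $h_0(\ep,\mu)$ by $\partial_h\sigma_1=0$, using the implicit function theorem. Then (B) is Taylor's formula.

\smallskip
\noindent{\bf Step 2:} The profiles at $(h_*,0,0)$.

We claim that, on $(0,1)$,
\begin{equation}\label{eq:profiles}
Y_1>0\,,\qquad 0<X_1<X_1(1)\,,\qquad f_0X_0=rf_1(X_1+1)\,.
\end{equation}
By \eqref{eq:riccati}, $\dot Y_1<0$ at every zero of $Y_1$. So $r=1$ is its only zero, and $Y_1>0$ before it. Differentiating \eqref{eq:riccati} gives
\[
\ddot X_1+Y_1\dot X_1=2p+X_1(p+X_1Y_1)>0\,.
\]
As $\dot X_1$ vanishes at the origin, $X_1$ is increasing.

Finally, let $D=L_0-L_1$. The relations $Z_1=0$ and $X_0=X_1+1+D$ give
\[
X_0=\frac{p\,(X_1+1)}{p+Y_1}\,,\qquad D=-\frac{(X_1+1)Y_1}{p+Y_1}=r\frac d{dr}\log\frac{p+Y_1}r\,.
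\]
Since $D=r\frac d{dr}\log(f_0/f_1)$, comparing the values at $r=1$ shows that $f_0/f_1=(p+Y_1)/(h_*r)$. Multiplying by $X_0$ proves the last formula in \eqref{eq:profiles}.

\smallskip
\noindent{\bf Step 3:} The effect of curvature.

Let $\mu=0$, $h=h_0(\ep,0)$ and $\ep\to0$. In the right-hand sides below, all functions are those of Step~2. The left-hand side of \eqref{eq:dh} vanishes, so
\[
Y_1(1)=\frac\ep{X_1(1)}\int_0^1f_1^2X_1Y_1\,r\,dr+o(\ep)\,.
\]
We insert this in $\sigma_0-\sigma_1=Z_1(1)-X_0(1)Y_1(1)/p(1)$, and use \eqref{eq:Z} and \eqref{eq:profiles}:
\begin{equation}\label{eq:key}
\sigma_0-\sigma_1=\frac\ep{h_*}\int_0^1f_1^2\,Y_1\Big(2(X_1+1)-\frac{X_1(1)+1}{X_1(1)}\,X_1\Big)r\,dr+o(\ep)\,.
\end{equation}
By \eqref{eq:profiles}, the bracket is at least $X_1+1$, and $Y_1>0$. Hence \eqref{eq:key} reads $\sigma_0-\sigma_1=c_0\ep+o(\ep)$ with $c_0>0$. By analyticity, for all parameters near $(h_*,0,0)$,
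\[
\sigma_0-\sigma_1\geq c_0\ep-C\big(\ep^2+|\mu|+|h-h_0|\big)\,.
\]
This gives (C) when $c_*$ and $\ep_*$ are small enough.\qed

\section{Proof of Theorems~\ref{thm:main} and \ref{thm:local}}\label{sec:proof}

\subsection{A single window}~

At a point $y$ where $b(y)>0$, we set
\[
K(y)=-\frac{\Delta\log b(y)}{4b(y)}\,.
\]

\begin{prop}\label{prop:cell}
Suppose that $b(y)>0$ and $K=K(y)>0$. Let
\[
0<E\leq c_*K\,\frac{b(y)}{m(y)}\,,\qquad 0<d\leq\ell\leq c_*K\,,
\]
and let $U$ be a neighborhood of $y$. For every sufficiently large $B'$, there is a smooth simply connected domain $\Omega$ with $\overline\Omega\subset U$ and
\begin{equation}\label{eq:cell}
\lambda(\Omega,B'+s)<E\quad\text{if }|s|\leq d/4\,,\qquad\lambda(\Omega,B'+s)>E\quad\text{if }d\leq|s|\leq\ell\,.
\end{equation}
\end{prop}

The proof occupies the next three subsections.

\subsection{Conformal coordinates}~

By Taylor's formula, there is a holomorphic polynomial $P$ of degree at most two such that
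\[
\log b(x)=\re P(x)+\tfrac14\,\Delta\log b(y)\,|x-y|^2+\Oc(|x-y|^3)\,.
\]
We use the local conformal coordinate $z(x)=\int_y^xe^{P/2}$. The form $Q_B$ is conformally invariant. In the new coordinate the profile is $\beta=b/|z'|^2$ and the weight is $w=m/|z'|^2$, with
\begin{equation}\label{eq:normal}
\beta(z)=1-K|z|^2+\Oc(|z|^3)\,,\qquad w(0)=m(y)/b(y)\,.
\end{equation}
Fix $R>0$ such that $\{|z|\leq R\}$ corresponds to a compact subset of $U$. Writing $z=re^{i\theta}$, we may assume after a gauge transformation that the potential is
\[
a(r,\theta)\,d\theta\,,\qquad a(r,\theta)=\int_0^r\beta(te^{i\theta})\,t\,dt\,.
\]

\subsection{The core}~

For large $B'$, the intermediate value theorem gives $\delta>0$, tending to $0$ as $B'\to+\infty$, such that
\[
B'\delta^2=h_0(\ep,\mu)\,,\qquad\text{where}\quad\ep=K\delta^2\,,\quad\mu=Ew(0)\delta^2\,.
\]
For $B=B'+s$ with $|s|\leq\ell$, put $h=B\delta^2=h_0+s\delta^2$. The assumptions on $E$ and $\ell$ ensure that Proposition~\ref{prop:steklov}\,(C) applies. All estimates below are uniform in $s$.

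On the core $\{|z|<\delta\}$, rescaled to $\D$, the form $Q_B-E\int w|\cdot|^2$ becomes a form $\mathfrak c_h$ on $H^1(\D)$. By \eqref{eq:normal},
\[
\mathfrak c_h=\mathfrak s_h+\mathfrak r_h\,,
\]
where $\mathfrak r_h$ and $\partial_h\mathfrak r_h$ have norm $\Oc(\delta^3)$ as forms on $H^1(\D)$.

The remainder $\mathfrak r_h$ is not radial and may couple $e_0$ to $e_1$. We cancel this coupling by the choice of a boundary weight. With $e_0$ and $e_1$ taken at $h=h_0$, let
\begin{equation}\label{eq:gamma}
\gamma(\theta)=\sigma_1(h_0)+\frac{\alpha d^2\delta^4}4+\frac{\mathfrak r_{h_0}(e_1)}{2\pi}+\frac1\pi\re\big(\mathfrak r_{h_0}(e_0,e_1)\,e^{i\theta}\big)\,.
\end{equation}
This function does not depend on $s$. It tends uniformly to $\sigma_*$ as $\delta\to0$, so it is positive. Set
\[
\mathfrak q_h(u)=\mathfrak c_h(u)-\int_0^{2\pi}\gamma(\theta)\,|u(e^{i\theta})|^2\,d\theta\,.
\]
From now on, $e_0$ and $e_1$ are taken at the parameters $(h,\ep,\mu)$.

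\begin{lem}\label{lem:core}
Let $\delta$ be small enough. If $|s|\leq d/4$, then $\mathfrak q_h(e_1)<0$. If $d\leq|s|\leq\ell$, then $\mathfrak q_h(u)>0$ for all $u\in H^1(\D)\setminus\{0\}$.
\end{lem}

\begin{proof}
Since $|h-h_0|=\Oc(\delta^2)$, the numbers $\mathfrak r_h(e_j,e_k)$, for $j,k\in\{0,1\}$, differ by $\Oc(\delta^5)$ from their values at $h_0$. So \eqref{eq:weak}, \eqref{eq:gamma} and Proposition~\ref{prop:steklov}\,(B),\,(C) give
\begin{equation}\label{eq:matrix}
\mathfrak q_h(e_1)=2\pi\alpha\delta^4\Big(s^2-\frac{d^2}4\Big)+o(\delta^4)\,,\qquad\mathfrak q_h(e_0)\geq c\,\delta^2\,,\qquad\mathfrak q_h(e_0,e_1)=\Oc(\delta^5)\,.
\end{equation}
This proves the first assertion.

Let $W\subset H^1(\D)$ be the space of functions whose trace has vanishing Fourier coefficients of orders $0$ and $1$. At the parameters $(h_*,0,0)$, let $\sigma'=\inf_{n\neq0,1}\sigma_n>\sigma_*$. For $v\in W$ we then have $\mathfrak s_{h_*}(v)\geq\sigma'\int_{\partial\D}|v|^2$, hence
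\[
\mathfrak s_{h_*}(v)-\sigma_*\int_{\partial\D}|v|^2\geq\Big(1-\frac{\sigma_*}{\sigma'}\Big)\mathfrak s_{h_*}(v)\geq c\,\|v\|_{H^1}^2\,.
\]
The last inequality holds because the magnetic Neumann eigenvalue of the disc in a non-zero field is positive. The form on the left is the limit of $\mathfrak q_h$ in norm as $\delta\to0$. Moreover, by \eqref{eq:weak}, only $\mathfrak r_h$ and the non-constant part of $\gamma$ couple $e_0$ and $e_1$ to $W$. Therefore, for small $\delta$,
\begin{equation}\label{eq:W}
\mathfrak q_h(v)\geq c\,\|v\|_{H^1}^2\,,\qquad|\mathfrak q_h(e_j,v)|\leq C\delta^3\|v\|_{H^1}\qquad(v\in W,\ j=0,1)\,.
\end{equation}
Every $u\in H^1(\D)$ can be written $u=t_0e_0+t_1e_1+v$ with $v\in W$. If $|s|\geq d$, then \eqref{eq:matrix}, \eqref{eq:W} and Young's inequality give
\[
\mathfrak q_h(u)\geq(c\,\delta^2-C\delta^5)|t_0|^2+(\pi\alpha d^2\delta^4-C\delta^5)|t_1|^2+\frac c2\|v\|_{H^1}^2\,,
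\]
which proves the second assertion.
\end{proof}

\subsection{The teeth}~

\smallskip
\noindent{\bf Step 1:} Their length.

For each $\theta$, let $\varphi=\varphi(\cdot,\theta)$ be the solution on $[\delta,R]$ of
\[
-(r\varphi')'=E\,w(re^{i\theta})\,r\varphi\,,\qquad\varphi(\delta)=1\,,\quad\delta\varphi'(\delta)=\gamma(\theta)\,.
\]
If $\varphi'\geq0$ on $[\delta,\rho]$, then $\varphi\geq1$ there, and every real $v\in H^1(\delta,\rho)$ satisfies
\begin{equation}\label{eq:ray}
\int_\delta^\rho\big(|v'|^2-Ewv^2\big)r\,dr+\gamma(\theta)v(\delta)^2=\int_\delta^\rho\varphi^2\Big|\Big(\frac v\varphi\Big)'\Big|^2r\,dr+\frac{\rho\,\varphi'(\rho)}{\varphi(\rho)}\,v(\rho)^2\,.
\end{equation}
Suppose that $\varphi'>0$ on $[\delta,R)$. Taking $\rho=R$ and $v=\log(r/\delta)$ in \eqref{eq:ray} gives
\[
\log(R/\delta)\geq E\int_\delta^Rw\log^2(r/\delta)\,r\,dr\geq c\,E\log^2(R/\delta)\,,
\]
where $c>0$ is independent of $\theta$ and of small $\delta$. This is false for small $\delta$. Hence $\varphi'$ has a first zero $\rho(\theta)\in(\delta,R)$. At this zero $(r\varphi')'<0$, so $\rho$ is a smooth function of $\theta$.

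We now fix $B'$ so large that this conclusion and Lemma~\ref{lem:core} hold. For a large integer $N$, let $\theta_k=2\pi k/N$ and
\[
\Omega_N=\{r<\delta\}\cup\bigcup_{k=1}^NT_k\,,\qquad T_k=\Big\{\delta\leq r<\rho(\theta)\,,\ |\theta-\theta_k|<\frac\pi N-\frac1{N^2}\Big\}\,.
\]
This is a simply connected, piecewise smooth Lipschitz domain.

\smallskip
\noindent{\bf Step 2:} The lower bound.

Let $d\leq|s|\leq\ell$ and $u\in H^1(\Omega_N)$. On the teeth, the magnetic gradient of $u$ dominates $\big|\partial_r|u|\big|$. We apply \eqref{eq:ray} to $v=|u|$ on each ray, with $\rho=\rho(\theta)$. Since $\gamma>0$ also in the gaps between the teeth,
\[
Q_B(u;\Omega_N)-E\int_{\Omega_N}w|u|^2\geq\mathfrak q_h\big(u(\delta\,\cdot)\big)+\sum_k\int_{T_k}\varphi^2\Big|\partial_r\frac{|u|}\varphi\Big|^2\,r\,dr\,d\theta\,.
\]
By Lemma~\ref{lem:core}, the right-hand side is non-negative. If it vanishes, then $u=0$ in the core, and then $u=0$ on almost every ray. Applying this to a ground state gives $\lambda(\Omega_N,B)>E$.

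\smallskip
\noindent{\bf Step 3:} The upper bound.

Let $|s|\leq d/4$. In the core we take $u_N(z)=e_1(z/\delta)$, whose boundary value is $e^{i\theta}$. On $T_k$ we take
\[
u_N=v_k+\big(1-N(r-\delta)\big)_+\big(e^{i\theta}-v_k(\delta,\theta)\big)\,,\qquad v_k(r,\theta)=\varphi(r,\theta_k)\,e^{i\theta_k+iBa(r,\theta_k)(\theta-\theta_k)}\,.
\]
Then $u_N\in H^1(\Omega_N)$. As $N\to+\infty$, with $\delta$ fixed, we have uniformly on $T_k$
\[
(\partial_\theta-iBa)v_k=\Oc(N^{-1})\,,\qquad|\partial_rv_k|=|\partial_r\varphi|+\Oc(N^{-1})\,,\qquad|v_k|=\varphi+\Oc(N^{-1})\,.
\]
The correction $u_N-v_k$ is $\Oc(N^{-1})$ and has bounded gradient. Its supports have total area $\Oc(N^{-1})$. Therefore, uniformly in $s$,
\begin{align*}
Q_B(u_N;\Omega_N)-E\int_{\Omega_N}w|u_N|^2\ \longrightarrow\ &\mathfrak c_h(e_1)+\int_0^{2\pi}\!\!\int_\delta^{\rho(\theta)}\big(|\varphi'|^2-Ew\varphi^2\big)r\,dr\,d\theta\\
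=\ &\mathfrak c_h(e_1)-\int_0^{2\pi}\gamma\,d\theta=\mathfrak q_h(e_1)\,,
\end{align*}
where we used \eqref{eq:ray} with $v=\varphi$. The limit is negative by Lemma~\ref{lem:core}.

Thus $\Omega_N$ satisfies \eqref{eq:cell} for large $N$. These are strict inequalities between continuous functions on compact sets, so by Lemma~\ref{lem:corners} they survive the rounding of the corners. Returning to the coordinate $x$ completes the proof of Proposition~\ref{prop:cell}.\qed

\subsection{End of the proofs}

\begin{proof}[Proof of Theorem~\ref{thm:local}]
Complex conjugation changes $b$ into $-b$ and preserves $\lambda$, so we may assume that $b(x_0)>0$. Choose a disc $U_0$ centered at $x_0$ on which $K\geq K_0>0$ and $b/m\geq k_0>0$. Put $\ell=c_*K_0$ and $E_0=c_*K_0k_0$.

Let $E,\eta,\Sc,\Nc$ be as in the theorem. Decreasing $\eta$, we may assume that $D(x_0,\eta)\subset U_0$ and $8E\eta^2\sup_{U_0}m<1$. Let $d={\rm dist}(\Sc,\Nc)$, and choose $s_1,\dots,s_J\in\Sc$ such that the intervals $[s_j-d/4,s_j+d/4]$ cover $\Sc$. Choose discs $U_1,\dots,U_J\subset D(x_0,\eta)$ with disjoint projections on the first axis.

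For large $B_0$, we apply Proposition~\ref{prop:cell} at the center of $U_j$, with $B'=B_0+s_j$. We obtain domains $\Omega_j$ such that $\min_j\lambda(\Omega_j,B_0+s)$ is smaller than $E$ on $\Sc$ and larger than $E$ on $\Nc$. Lemma~\ref{lem:handles}, with $M=2E$ and $\tau$ small, joins them into a smooth simply connected domain satisfying \eqref{eq:pattern}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose that \eqref{eq:curv} holds nowhere. The upper semicontinuous function $\log|b|$ is then subharmonic where $b\neq0$, and equals $-\infty$ elsewhere. So it is subharmonic on $\R^2$. A subharmonic function on the plane that is bounded above is constant \cite[\S2.3]{Ra}. Hence $|b|$, and therefore $b$, is constant, contrary to the assumption.

So \eqref{eq:curv} holds at some point. Theorem~\ref{thm:local}, with $\Nc=\{0\}$ and $\Sc=\{\ell\}$, gives $\lambda(\Omega,B_0)>\lambda(\Omega,B_0+\ell)$. Since also $\lambda(\Omega,B)\to0$ as $B\to0$, the function $\lambda(\Omega,\cdot)$ is not monotone.
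\end{proof}

\section{Proof of Theorem~\ref{thm:uniform}}\label{sec:uniform}

In this section $b=m=1$. By gauge invariance, $\lambda(\Omega,B)$ does not change when $\Omega$ is translated.

\subsection{Necessity}~

For $u\in H^1(\Omega)$, put $v=u^k/|u|^{k-1}$, with $v=0$ where $u=0$. Then $v\in H^1(\Omega)$ and $|v|=|u|$. Writing locally $u=|u|e^{i\chi}$, we have almost everywhere on $\{u\neq0\}$
\[
|(\nabla-ikB\Fb)v|^2=\big|\nabla|u|\big|^2+k^2|u|^2|\nabla\chi-B\Fb|^2\leq k^2|(\nabla-iB\Fb)u|^2\,.
\]
Both sides vanish almost everywhere on $\{u=0\}$. Hence $\lambda(\Omega,kB)\leq k^2\lambda(\Omega,B)$. Since $\lambda(\Omega,0)=0$, (A) implies (B).

\subsection{Sufficiency}\label{ss:suff}~

Assume (B), and fix $T>0$ and $\eta\in(0,\frac14)$. It is enough to construct, for all small $\ep>0$, a smooth connected domain $\Omega_\ep$ such that
\begin{equation}\label{eq:goal}
\big|\ep^{-2}\lambda(\Omega_\ep,B)-f(B)\big|\leq3\eta\qquad(0\leq B\leq T)\,.
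\end{equation}
Choose $B_1\in(0,T)$ such that $f\leq\eta$ on $[0,2B_1]$, and let $M_0=1+\max_{[0,T]}f$. All error terms below are uniform in $B\in[0,T]$ and $\beta\in[B_1,T]$.

We use the following standard perturbation estimate. If a Neumann Laplacian has spectral gap at least $c\,\ep^{-2}$ and $\|V\|_\infty=\Oc(\ep^2)$, then the ground state energy of $-\Delta+V$ is the mean value of $V$, up to $\Oc(\ep^6)$.

\smallskip
\noindent{\bf Step 1:} A disc for small fields.

Let $D_\ep$ be a disc of radius $\ep\sqrt{8\eta}/B_1$. Its ground state is radial for small $\ep$, and the effective potential is $B^2r^2/4$. Hence
\[
\ep^{-2}\lambda(D_\ep,B)=\eta B^2/B_1^2+o(1)\,.
\]
For $B\leq B_1$, both $\eta B^2/B_1^2$ and $f(B)$ lie in $[0,\eta]$. For $B\geq B_1$, let $k=\lfloor B/B_1\rfloor$. Then $B/k\leq2B_1$, so $f(B)\leq k^2f(B/k)\leq\eta B^2/B_1^2$.

\smallskip
\noindent{\bf Step 2:} A ring for each larger field.

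For $\beta\in[B_1,T]$, let $\mathcal R_\beta$ be the circular annulus of mean radius $R=\sqrt{2/\beta}$ and width $\ep\sqrt{12(f(\beta)+\eta)}/\beta$. In the Fourier mode $n$ the potential is $g_n^2$, where $g_n(r)=Br/2-n/r$. Let $\nu_n$ be the lowest eigenvalue in this mode.

We have $rg_n(r)=(B-n\beta)/\beta+\Oc(\ep)$, uniformly in $n$. So there is a constant $C$ such that $\nu_n\geq M_0\ep^2$ whenever $|B-n\beta|\geq C\ep$. If $|B-n\beta|\leq C\ep$, then $n$ is non-negative and bounded, and
\[
g_n(r)=\frac{B-n\beta}{\sqrt{2\beta}}+n\beta\,(r-R)+\Oc(\ep^2)\,.
\]
Taking the mean value of $g_n^2$, we obtain
\begin{equation}\label{eq:ring}
\ep^{-2}\nu_n=\frac{(B-n\beta)^2}{2\beta\,\ep^2}+n^2\big(f(\beta)+\eta\big)+\Oc(\ep)\,.
\end{equation}
In this case (B) gives $n^2f(\beta)\geq f(n\beta)=f(B)+o(1)$. Therefore, for every $B\in[0,T]$,
\[
\ep^{-2}\lambda(\mathcal R_\beta,B)\geq f(B)-o(1)\,.
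\]
If $|B-\beta|\leq\ep^{3/2}$, then \eqref{eq:ring} with $n=1$ also gives $\ep^{-2}\lambda(\mathcal R_\beta,B)\leq f(B)+\eta+o(1)$.

\smallskip
\noindent{\bf Step 3:} Assembling the cells.

Take $D_\ep$ and the rings $\mathcal R_\beta$, where $\beta$ runs through an $\ep^{3/2}$-net of $[B_1,T]$ with $\Oc(\ep^{-3/2})$ points. By Steps 1 and 2, the smallest of their eigenvalues, divided by $\ep^2$, is within $2\eta$ of $f$ on $[0,T]$ when $\ep$ is small. Place their centers on the first axis, leaving gaps of length $1$. Lemma~\ref{lem:handles}, with $M=M_0\ep^2$ and $\tau=\eta\ep^2$, gives a domain $\Omega_\ep$ satisfying \eqref{eq:goal}. This proves the theorem.\qed

\medskip
For later use, we note that $\Omega_\ep$ has area $\Oc(\ep^{-1/2})$ and lies in a disc of radius $\Oc(\ep^{-3/2})$.

\section{Proof of Theorem~\ref{thm:GL}}

\subsection{A priori estimates}~

Let $R_G$ be the radius of $G$. By the div-curl and Sobolev inequalities on the unit disc, and by scaling, there is an absolute constant $C_0$ such that every admissible $\ab$ satisfies
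\begin{equation}\label{eq:divcurl}
\|\ab\|_4^2\leq C_0R_G\,\|\curl\ab\|_2^2\,.
\end{equation}

\begin{lem}\label{lem:GL}
Suppose that $\vartheta:=C_0R_GE|\Omega|^{1/2}\kappa^{-2}\leq\frac13$. Then the sample is superconducting at $B$ if $\lambda(\Omega,B)<E$, and normal at $B$ otherwise.
\end{lem}

\begin{proof}
If $\lambda(\Omega,B)<E$ and $u$ is a ground state, then $\mathcal E_B(tu,0)<0$ for small $t>0$, whereas $\mathcal E_B(0,\ab)\geq0$ for all $\ab$. So the sample is superconducting.

Conversely, let $(\psi,\ab)$ be a critical point with $\psi\not\equiv0$. Write $\mathcal D=\nabla-iB\Fb-i\ab$, $\jb=\im(\overline\psi\,\mathcal D\psi)$ and $I=\int_\Omega\ab\cdot\jb\,dx$. Testing the equations with $\psi$ and with $\ab$ gives
\[
\|\mathcal D\psi\|_2^2+E\|\psi\|_4^4=E\|\psi\|_2^2\,,\qquad I=\frac{\kappa^2}E\|\curl\ab\|_2^2\,.
\]
The first identity and H\"older's inequality yield
\[
\|\psi\|_4^2\leq|\Omega|^{1/2}\,,\qquad\|\jb\|_{4/3}^2\leq\|\psi\|_4^2\,\|\mathcal D\psi\|_2^2\leq E|\Omega|^{1/2}\|\psi\|_4^4\,.
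\]
The second identity and \eqref{eq:divcurl} give $\|\ab\|_4^2\leq\vartheta|\Omega|^{-1/2}I$. Using $I^2\leq\|\ab\|_4^2\|\jb\|_{4/3}^2$, we deduce
\[
I\leq\vartheta E\|\psi\|_4^4\,,\qquad\|\ab\psi\|_2^2\leq\|\ab\|_4^2\|\psi\|_4^2\leq\vartheta I\,.
\]
Consequently,
\[
Q_B(\psi;\Omega)=\|\mathcal D\psi\|_2^2+2I+\|\ab\psi\|_2^2\leq E\|\psi\|_2^2-(1-2\vartheta-\vartheta^2)E\|\psi\|_4^4<E\|\psi\|_2^2\,.
\]
Hence $\lambda(\Omega,B)<E$.
\end{proof}

\subsection{End of the proof}~

In case (A) we have $R_G=1$ and $|\Omega|\leq\pi\eta^2$. So $\vartheta\leq\frac13$ for small $\eta$, and the conclusion follows from \eqref{eq:pattern} and Lemma~\ref{lem:GL}.

In case (B), choose a continuous function $g:[0,+\infty)\to[\frac12,1]$ with $g=\frac12$ on $\Sc$ and $g=1$ on $\Nc$. Let $B_2=\min(\Sc\cup\Nc)$ and $f(B)=\min\{1,B/B_2\}\,g(B)$. For $k\geq2$ we have $f(kB)\leq2kf(B)\leq k^2f(B)$, so $f$ satisfies condition (B) of Theorem~\ref{thm:uniform}.

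Take the domain $\Omega_\ep$ of Subsection~\ref{ss:suff}, with $T=\max(\Sc\cup\Nc)$ and $\eta=\frac1{20}$, and put $E=\frac34\ep^2$. By \eqref{eq:goal}, $\lambda(\Omega_\ep,\cdot)<E$ on $\Sc$ and $\lambda(\Omega_\ep,\cdot)>E$ on $\Nc$. We can choose $G$ with $R_G=\Oc(\ep^{-3/2})$, so that
\[
\vartheta=\Oc\big(\ep^{-3/2}\,\ep^2\,\ep^{-1/4}\big)=\Oc(\ep^{1/4})\,.
\]
Lemma~\ref{lem:GL} applies for small $\ep$, and the proof is complete.\qed

\end{document}
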